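# The type of a masa in an arbitrary von Neumann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee read off the type of a masa in a II₁ factor from the atoms of its left-right measure. We extend this classification to every masa in every von Neumann algebra with separable predual, assuming neither a trace nor a conditional expectation. The set of atoms is replaced by Takesaki's equivalence relation, and we show that the left-right measure itself no longer suffices. In particular, a masa is singular if and only if it is simple in Takesaki's sense. We also find the general form of Chifan's tensor product formula, and answer Fang's question on completely singular subalgebras for separable preduals.

## 1. Introduction

All von Neumann algebras have separable predual. For $N\subset M$, let $\mathcal N(N)$ be the group of unitaries of $M$ that normalize $N$. A masa $A\subset M$ is *regular* if $\mathcal N(A)''=M$, *singular* if $\mathcal N(A)''=A$, and *semiregular* if $\mathcal N(A)''$ is a factor.

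Represent $M$ on a separable Hilbert space $H$. Write $A=L^\infty(X,\mu)$ and $H=\int^\oplus H_x\,d\mu(x)$. Choose a separable, unital, weakly dense C\*-algebra $C\subset M'$. Its action on $H$ decomposes into representations $\pi_x$, which are almost all irreducible because $A$ is a masa. The *Takesaki relation* [17] is
$$R=\{(x,y):\pi_x\text{ and }\pi_y\text{ are unitarily equivalent}\}.$$
We write $R|E=R\cap(E\times E)$. The masa is *simple* if $R|X_0$ is the equality relation for some conull $X_0$. Our results hold for every choice of $H$ and $C$.

### Previous results

The *left-right measure* of $A$ is the spectral measure class on $X\times X$ of the left and right actions of $A$ on $L^2(M)$.

- For II₁ factors, Mukherjee [12, §5] proved that $A$ is regular exactly when the conditional measures of this class are atomic, and singular exactly when they have no atoms off the diagonal. See also Popa and Shlyakhtenko [14].
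- Takesaki showed that normalizers move points within their $R$-classes, so simple masas are singular. He asked whether $R$ is induced by the normalizer. Hahn [7] and Brothier [4] proved this for finite $M$. Brothier also identified $R$ with Mukherjee's set of atoms.
- Chifan [5] proved that $\mathcal N(A_1\bar\otimes A_2)''=\mathcal N(A_1)''\bar\otimes\mathcal N(A_2)''$ in II₁ factors. For finite algebras see [4].
- Fang [6] calls $N\subset M$ *completely singular* if $N\bar\otimes B(K)$ is singular in $M\bar\otimes B(K)$ for every Hilbert space $K$. He asked whether this property passes to tensor products. He proved that it does, for separable preduals, when one of the subalgebras is a factor.

In the finite case, the conditional expectation onto $A$ forces $R$ to have countable classes. In general there is no expectation, the classes may be uncountable, and no measure on them is given.

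### New results

For a subrelation $S\subset R$, call a bounded Borel field $b=(b_x)$, $b_x\in B(H_x)$, *$S$-equivariant* if there is a conull $X_0$ such that $b_xg=gb_y$ whenever $(x,y)\in S|X_0$ and $g:H_y\to H_x$ is a unitary intertwining $\pi_y$ with $\pi_x$.

**Theorem A.** *Let $A$ be any masa in a von Neumann algebra $M$. Among the Borel sets on which $R$ has countable classes there is one, $X_d$, that is largest modulo null sets. Put $X_c=X\setminus X_d$ and $R_0=R|X_d\cup R|X_c$.*

*(a) The commutant $\mathcal N(A)'$ consists exactly of the $R_0$-equivariant fields.*

*(b) The transformation of $X$ induced by any normalizer has its graph in $R_0$ almost everywhere. Every Borel equivalence relation with this property contains $R_0|X_0$ for some conull $X_0$.*

*The type of $A$ is determined as follows.*

*(i) $A$ is regular if and only if every $R_0$-equivariant field belongs to $M'$.*

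*(ii) $A$ is singular if and only if it is simple.*

*(iii) $A$ is semiregular if and only if $R_0$ is ergodic, meaning that every bounded Borel function that is $R_0$-invariant on a conull set is almost everywhere constant.*

The passage from $R$ to $R_0$ is necessary. For $A=\mathbb C\oplus L^\infty[0,1]$ in $B(\mathbb C\oplus L^2[0,1])$ we have $R=X\times X$, but every normalizer fixes the atom. Here $X_d$ is that atom.

Put $z=1_{X_d}\in A$, and let $Q$ be the commutant of the $R$-equivariant fields.

**Theorem B.** *For masas $A_i\subset M_i$ we have $\mathcal N(A_i)''=Q_i\cap\{z_i\}'$ and*
$$\mathcal N(A_1\bar\otimes A_2)''=(Q_1\bar\otimes Q_2)\cap\{z_1\otimes z_2\}'.$$
*Chifan's formula fails exactly when, for some $i\ne j$, the projection $z_i$ is not central in $Q_i$ and $z_j\neq1$. This can happen, but not if one of the masas is singular or has a faithful normal expectation.*

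*In particular, the tensor product of two singular masas is singular. More generally, the tensor product of two completely singular subalgebras is completely singular.*

For masas with expectation, Theorem A reduces to Mukherjee's classification, with a corrected criterion for semiregularity (§6). Without an expectation, no criterion in terms of the bimodule alone is possible.

**Theorem C.** *The hyperfinite II$_\infty$ factor $M$ contains a regular masa and a singular masa, for each of which the $A$-bimodule $L^2(M)$ is isomorphic to $L^2(A)\otimes L^2(A)$.*

The main new tool is Lemma 3. Mukherjee selects graphs of transformations from the atomic part of a measure. Lemma 3 finds such graphs in any Borel set that carries a measure with nonatomic conditional measures.

Sutherland [16] studied general masas through the intertwiners of the $\pi_x$, and the equivariant fields correspond to his "self-intertwiners". As I recall it, his paper also announces a singular masa with "nontrivial" Takesaki relation. I have not been able to examine that example or its conventions on null sets. Theorem A(ii) excludes such an example if nontrivial means nontrivial on every conull set. Nothing from [16] is used below.

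We use direct integral theory [18, IV.8] and the following facts from [10].

- *Lusin–Novikov:* a Borel set with countable sections is a countable union of Borel graphs.
- *Jankov–von Neumann:* a Borel map between standard Borel spaces has a universally measurable section over its image.
- *Choquet:* the capacity of an analytic set is the supremum of the capacities of its compact subsets.

## 2. Selection lemmas

Let $(X,\mu)$ be a standard probability space. A *partial isomorphism* is a Borel bijection $\varphi$ between Borel subsets of $X$ such that $\varphi$ and $\varphi^{-1}$ preserve null sets. Its graph is $\{(\varphi(y),y)\}$.

A *plan* is a finite positive Borel measure $\nu$ on $X\times X$ whose marginals are bounded by a multiple of $\mu$. Disintegrate it as
$$\nu=\int\nu_y\times\delta_y\,d\mu(y)=\int\delta_x\times\nu^x\,d\mu(x).$$
We call $\nu$:

- *left-diffuse* if almost every $\nu_y$ is nonatomic;
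- *right-diffuse* if almost every $\nu^x$ is nonatomic;
- *diffuse* if it is both;
- *discrete* if it is carried by a Borel set with countable horizontal and vertical sections.

Each property passes to plans that are absolutely continuous with respect to $\nu$.

Split $X\times X$ according to the vanishing of the Borel functions $\nu_y(\{x\})$ and $\nu^x(\{y\})$. This writes every plan as a sum of three restrictions: one discrete, one left-diffuse and one right-diffuse.

In the proofs of this section we embed $X$ in the Cantor set and extend $\mu$ by zero. Thus we may assume $X=\{0,1\}^{\mathbb N}$.

The first lemma is known [11, 8]. We include the capacity argument for completeness.

**Lemma 1.** *If an analytic set $E\subset X\times X$ meets $X_0\times X_0$ for every conull $X_0$, then some compact subset of $E$ carries a nonzero plan.*

*Proof.* Call a Borel function $f:X\to[0,1]$ admissible for a set $F$ if $f(x)+f(y)\ge1$ on $F$. Let $c(F)$ be the infimum of $\int f\,d\mu$ over admissible $f$. Then $c(E)>0$, since otherwise a sequence of admissible functions would tend to $0$ on a conull set.

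We check that the monotone function $c$ is a capacity. Suppose $F_n\uparrow F$, and choose $f_n$ admissible for $F_n$ with $\int f_n\le c(F_n)+1/n$. There are convex combinations $g_n$ of $\{f_k:k\ge n\}$ that converge almost everywhere. The function $\limsup g_n$ is admissible for $F$, so $c(F)=\lim c(F_n)$.

For outer regularity, let $f$ be admissible for $F$. Take a lower semicontinuous $h>f$ whose integral is close to that of $f$. Then $\min(h,1)$ is admissible for the open set $\{h(x)+h(y)>1\}$, which contains $F$.

By Choquet's theorem there is a compact $K\subset E$ with $c(K)>0$. Define a sublinear functional on $C(K,\mathbb R)$ by
$$q(F)=\inf\Big\{\int f\,d\mu: f\in C(X)_+,\ F(x,y)\le f(x)+f(y)\text{ on }K\Big\}.$$
Hahn–Banach gives a linear $\ell\le q$ with $\ell(1)=q(1)\ge c(K)$. It is positive, because $q(F)=0$ for $F\le0$. The measure representing $\ell$ has both marginals at most $\mu$. ∎

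**Lemma 2.** *Let $\nu\ne0$ be a finite measure whose marginals are absolutely continuous with respect to $\mu$. Suppose it is carried by a Borel set $E$ with countable horizontal and vertical sections. Then $E$ contains the graph of a partial isomorphism, and this graph can be chosen of positive $\nu$-measure.*

*Proof.* By Lusin–Novikov, applied twice, $E$ is a countable union of graphs of Borel injections. Restrict $\nu$ to one of positive measure, the graph of $\varphi$ say. Then $\varphi$ carries the second marginal $h_2\mu$ to the first marginal $h_1\mu$. Restrict $\varphi$ to $\{y:h_2(y)>0,\ h_1(\varphi(y))>0\}$. ∎

For measures absolutely continuous with respect to $\mu\times\mu$, results like the next lemma go back to Sudakov [15]. We need it for singular measures as well. The rounding step is related to the purification of mixed strategies [3].

**Lemma 3.** *Let $\nu$ be a diffuse plan with both marginals at most $\mu$, carried by a Borel set $E$. For every $\varepsilon>0$, the set $E$ contains the graph of a measure-preserving partial isomorphism whose domain has measure greater than $\nu(E)-\varepsilon$.*

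*Proof.* Choose a compact $K\subset E$ with $\nu(K)>\nu(E)-\varepsilon$. Let $\mathcal C$ be the set of measures $h\,\nu|_K$, with $h\ge0$ bounded and Borel, whose marginals are both at most $\mu$. Its weak\* closure $\overline{\mathcal C}$ is compact and metrizable. Every member of $\overline{\mathcal C}$ is carried by $K$ and has both marginals at most $\mu$.

For a clopen set $D\subset X$ and $\beta\in\overline{\mathcal C}$, put
$$p_D^\beta(x)=\beta^x(D)\in[0,1],\qquad \Phi_D(\beta)=\int p_D^\beta(1-p_D^\beta)\,d\mu.$$
For $f\in C(X)$ we have $\int fp_D^\beta\,d\mu=\int f(x)1_D(y)\,d\beta$. Hence $\beta\mapsto p_D^\beta$ is weakly continuous into $L^2(\mu)$, and $\Phi_D$ is upper semicontinuous.

**Claim.** For every $\delta>0$, the open set $\{\Phi_D<\delta\}$ is dense in $\overline{\mathcal C}$.

It suffices to approximate a given $\beta\in\mathcal C$. Put $D_0=D$, $D_1=X\setminus D$ and $p_j=p^\beta_{D_j}$, so that $p_0+p_1\le1$. Delete the part of $\beta$ on $\{p_j<1/L\}\times D_j$, for $j=0,1$. This changes $\beta$ by at most $2/L$ in norm. We may therefore assume that each $p_j$ takes values in $\{0\}\cup[1/L,1]$, for a fixed $L$.

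Let $\mathcal P_n$ be the partition of $X$ into cylinders of length $n$. Let $t:X\to(0,1)$ be a random function that is constant on each cell, with independent uniform values on different cells. The sets
$$C_0=\{t<p_0\},\qquad C_1=\{t>1-p_1\}$$
are disjoint. For $y\in D_j$ define
$$w(x,y)=1_{C_j}(x)/p_j(x),$$
with value $0$ where $p_j(x)=0$. Then $0\le w\le L$, and $\mathbb Ew=1$ $\beta$-almost everywhere. For every outcome, the first marginal of $w\beta|_{X\times D_j}$ is $\mu|_{C_j}$. In particular, the first marginal of $w\beta$ is at most $\mu$.

The variables $w(x,y)$ and $w(x',y)$ are independent when $x$ and $x'$ lie in different cells. Hence, for $F\in C(K)$,
$$\mathbb E\int\Big|\int F(x,y)(w(x,y)-1)\,d\beta_y(x)\Big|^2d\mu(y)\le L^2\|F\|_\infty^2\int\sum_{I\in\mathcal P_n}\beta_y(I)^2\,d\mu(y).\tag{1}$$
Since $\beta\ll\nu$, almost every $\beta_y$ is nonatomic, of mass at most $1$. By dominated convergence, the right side of (1) tends to $0$ as $n\to\infty$.

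Let $k(y)=\int w(x,y)\,d\beta_y(x)$ be the density of the second marginal of $w\beta$. Fix $F_1,\dots,F_m\in C(K)$ and $0<\delta'<\delta$. Applying (1) to these functions and to $1$, we find an $n$ and an outcome such that
$$\Big|\int F_iw\,d\beta-\int F_i\,d\beta\Big|<\delta'\quad(i\le m),\qquad\int|k(y)-\beta_y(X)|\,d\mu(y)<\delta'.$$
Set
$$\beta'=\frac{w(x,y)}{\max(1,k(y))}\,\beta.$$
Then $\beta'\in\mathcal C$ and $\|w\beta-\beta'\|=\int(k-1)_+\,d\mu<\delta'$. Moreover $p_D^{\beta'}\le1_{C_0}$, so
$$\Phi_D(\beta')\le\int(1_{C_0}-p_D^{\beta'})\,d\mu<\delta'.$$
Since the $F_i$ and $\delta'$ were arbitrary, the claim follows.

The claim also holds with the coordinates exchanged, and there are only countably many clopen sets. By Baire's theorem there is a $\beta\in\overline{\mathcal C}$, of mass greater than $\nu(E)-\varepsilon$, such that $\beta^x(D)$ and $\beta_y(D)$ lie in $\{0,1\}$ almost everywhere for every clopen $D$. Thus almost every $\beta^x$ and $\beta_y$ is either zero or a Dirac probability measure.

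Consequently $\beta$ is carried by the Borel set
$$\Gamma=\{(x,y)\in K:\beta^x=\delta_y,\ \beta_y=\delta_x\}.$$
This is the graph of an injection. The marginals of $\beta$ are the restrictions of $\mu$ to the two projections of $\Gamma$. So the injection preserves $\mu$, and its domain has measure $\beta(K)$. ∎

## 3. Borel groupoids

Let $G$ be a standard Borel groupoid with unit space $(X,\mu)$, range map $r$ and source map $s$. We assume neither a Haar system nor any quasi-invariance of $\mu$. The set $R=(r,s)(G)$ is an analytic equivalence relation. Write $G|E=r^{-1}(E)\cap s^{-1}(E)$.

A *bisection* is a Borel set $B\subset G$ such that $s|_B$ is injective and $(r,s)(B)$ is the graph of a partial isomorphism $\varphi_B$. A set $G'$ *contains almost all of* $B$ if $\mu(s(B\setminus G'))=0$.

We call a measure on $G$ a plan, a discrete plan, and so on, if its image under $(r,s)$ is one. By Jankov–von Neumann, measures and graphs in $(r,s)(Z)$ lift to a Borel set $Z\subset G$, up to null sets. Lemmas 1–3 therefore give two facts.

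**(S1)** If $Z$ meets $G|X_0$ for every conull $X_0$, then $Z$ carries a nonzero plan.

**(S2)** If $Z$ has positive measure for some discrete or diffuse plan, then $Z$ contains a bisection $B$ with $\mu(s(B))>0$.

Let $\sigma^{-1}$ be the image of a plan $\sigma$ under inversion. Given plans $\sigma$ and $\tau$, disintegrate $\sigma=\int\sigma_y\,d\mu(y)$ along $s$ and $\tau=\int\tau^y\,d\mu(y)$ along $r$. Define $\sigma*\tau$ as the image of $\int\sigma_y\times\tau^y\,d\mu(y)$ under multiplication. It is a plan, with the following properties.

**(C1)** If $s_*\sigma\ll r_*\tau$, then $r_*(\sigma*\tau)$ is equivalent to $r_*\sigma$.

Indeed, $r_*(\sigma*\tau)=r_*((h\circ s)\sigma)$, where $h=dr_*\tau/d\mu$.

**(C2)** If $\sigma$ is left-diffuse, so is $\sigma*\tau$. If $\tau$ is right-diffuse, so is $\sigma*\tau$.

Indeed, $r_*(\sigma*\tau)_t=\int r_*\sigma_{r(\gamma)}\,d\tau_t(\gamma)$ is an integral of nonatomic measures for almost every $t$. The second statement is symmetric.

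**Theorem 4.** *There is a Borel set $X_d$ such that $R|X_d$ has countable classes and $X_d$ is largest modulo null sets with this property. Put $X_c=X\setminus X_d$ and $G_0=G|X_d\cup G|X_c$.*

*The subgroupoid $G_0$ contains almost all of every bisection. Every Borel subgroupoid $G'$ with this property contains $G_0|X_0$ for some conull $X_0$.*

*Proof.* **Step 1: the diffuse part.** Countable convex combinations of diffuse plans with marginals at most $\mu$ are diffuse. By exhaustion, there is a diffuse plan $\kappa$, possibly zero, such that $r_*\sigma\ll r_*\kappa$ for every diffuse $\sigma$. Let $Y$ be the set where the density of $r_*\kappa$ vanishes.

If $\sigma$ is left-diffuse, then $\sigma*\sigma^{-1}$ is diffuse by (C2). Hence (C1) gives
$$r_*\sigma(Y)=0\quad\text{for every left-diffuse plan }\sigma.\tag{2}$$
By inversion, $s_*\sigma(Y)=0$ for every right-diffuse $\sigma$. The three-part decomposition now shows that every plan on $G|Y$ is discrete.

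Suppose that $R|E$ has countable classes, and let $\sigma=\kappa|_{r^{-1}(E)}$. Then $\sigma*\sigma^{-1}$ is a diffuse plan on $G|E$, so it is zero. Thus $\sigma=0$, and $E\subset Y$ modulo null sets.

**Step 2: $R$ has countable classes on a conull subset of $Y$.** Embed $X$ in the Cantor set. Give $G|Y$ a Polish topology, with the same Borel sets, for which $r$ and $s$ are continuous [10, §13]. Let $\mathcal K$ be the set of plans on $G|Y$ with both marginals at most $\mu$. It is a Polish space for the topology of weak convergence. The pseudometric
$$d(\sigma,\tau)=\|(r,s)_*\sigma-(r,s)_*\tau\|$$
is lower semicontinuous on $\mathcal K\times\mathcal K$. We claim that $\mathcal K$ is $d$-separable.

Suppose not. Then, for some $\varepsilon>0$, the space $\mathcal K$ is not a countable union of sets of $d$-diameter at most $\varepsilon$. Remove all open sets that are such unions. By the Lindelöf property, what remains is a nonempty closed set whose nonempty relatively open subsets all have $d$-diameter greater than $\varepsilon$.

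By lower semicontinuity, each such open set contains the closures of two nonempty relatively open sets $U_0,U_1$ with $d>\varepsilon$ on $U_0\times U_1$. These can be taken arbitrarily small for a complete metric on $\mathcal K$. Iterating gives a continuous map $t\mapsto\sigma_t$ from $\{0,1\}^{\mathbb N}$ to $\mathcal K$ with $d(\sigma_t,\sigma_{t'})>\varepsilon$ for $t\ne t'$.

The average $\int\sigma_t\,dt$ for coin-tossing measure belongs to $\mathcal K$, so it is discrete. Let $F\subset X\times X$ be a Borel set with countable sections that carries its image. For almost every $t$, the image of $\sigma_t$ is carried by $F$. It is therefore absolutely continuous with respect to the $\sigma$-finite measure
$$m(E)=\int\#\{y:(x,y)\in E\cap F\}\,d\mu(x).$$
This gives an uncountable $\varepsilon$-separated subset of the separable space $L^1(m)$, a contradiction.

Now take a $d$-dense sequence in $\mathcal K$. Its members are discrete, so a single Borel set $F$ with countable sections carries all their images. By density, $F$ carries the image of every plan on $G|Y$. By (S1), $R|(Y\cap X_0)\subset F$ for some conull $X_0$. Put $X_d=Y\cap X_0$. This set is maximal by Step 1, and $r_*\kappa$ is equivalent to $\mu|_{X_c}$.

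**Step 3: bisections.** If $B$ is a bisection, then $R$ has countable classes on $\varphi_B(X_d\cap s(B))$. So this set lies in $X_d$ modulo null sets. The same applies to $B^{-1}$. Hence $G_0$ contains almost all of $B$.

Let $G'$ be a Borel subgroupoid that contains almost all of every bisection. By (S2), every discrete plan and every diffuse plan is carried by $G'$. In particular, $\kappa$ is.

Suppose that $G_0\setminus G'$ carries a nonzero plan $\sigma$. Its discrete part vanishes. After restricting, and inverting if necessary, we may assume that $\sigma$ is left-diffuse. By (2), $r\in X_c$ holds $\sigma$-almost everywhere. Since $\sigma$ is carried by $G_0$, also $s\in X_c$ almost everywhere. Thus $s_*\sigma\ll r_*\kappa$.

By (C1) and (C2), $\sigma*\kappa$ is a nonzero diffuse plan. It is carried by $G\setminus G'$, because the product of an arrow outside $G'$ with an arrow in $G'$ lies outside $G'$. This is a contradiction.

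So $G_0\setminus G'$ carries no nonzero plan, and (S1) finishes the proof. ∎

## 4. Normalizers

We treat an arbitrary inclusion $N\subset M\subset B(H)$, since this is needed for Fang's question.

Write $Z(N)=L^\infty(X,\mu)$. Decompose $H$, $N$ and a separable, unital, weakly dense C\*-algebra $C\subset M'$ over $X$. After deleting a null set we may assume the following.

- All fields are Borel, and $\pi_x(C)\subset N_x'$ for every $x$.
- Sequences of self-adjoint Borel fields $n_k(x)$ and $n_k'(x)$ generate $N_x$ and $N_x'$.

Let $G$ be the set of triples $(x,g,y)$ in which $g:H_y\to H_x$ is a unitary with
$$g\pi_y(c)g^*=\pi_x(c)\quad(c\in C),\qquad gN_yg^*=N_x.$$
The last condition says that $gn_k(y)g^*$ commutes with $n_l'(x)$, and $gn_k'(y)g^*$ with $n_l(x)$, for all $k,l$. So $G$ is a standard Borel groupoid, with $r(x,g,y)=x$ and $s(x,g,y)=y$. If $N$ is a masa, then $N_x=\mathbb C$ and $(r,s)(G)$ is the Takesaki relation.

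A bisection $B$ defines a partial isometry $v_B$ by
$$(v_B\xi)(x)=\Big(\frac{d(\varphi_B)_*\mu}{d\mu}(x)\Big)^{1/2}g\xi(y)\quad\text{for }(x,g,y)\in B,$$
with $v_B\xi=0$ off $r(B)$. It belongs to $C'=M$. Its initial and final projections are $1_{s(B)}$ and $1_{r(B)}$, and $v_BNv_B^*=N1_{r(B)}$.

Every $u\in\mathcal N(N)$ has the form $v_B$. Indeed, $u$ normalizes $Z(N)$, so it is given by a nonsingular transformation and a measurable field of unitaries [18, IV.8]. By uniqueness of direct integral decompositions, these unitaries satisfy the two conditions above almost everywhere.

Conversely, every $v_B$ belongs to $P:=\mathcal N(N)''$. To see this, use a countable separating family of Borel sets to partition $s(B)$ into the fixed set $E_0$ of $\varphi_B$ and sets $E_k$, $k\ge1$, with $\varphi_B(E_k)\cap E_k=\emptyset$. Put $v_k=v_B1_{E_k}$. Then
$$u_0=v_0+1-v_0^*v_0,\qquad u_k=v_k+v_k^*+1-v_k^*v_k-v_kv_k^*\quad(k\geq 1)$$
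are unitary normalizers, and
$$v_B=\sum_{k\ge0}u_k1_{E_k}.\tag{3}$$

For a bounded Borel field $b$, the set $G_b=\{(x,g,y)\in G:b_xg=gb_y\}$ is a Borel subgroupoid. For a subgroupoid $L\subset G$, let $\mathcal E(L)$ be the set of decomposable operators $b$ such that $L|X_0\subset G_b$ for some conull $X_0$.

**Theorem 5.** *For every inclusion $N\subset M$ we have $\mathcal N(N)'=\mathcal E(G_0)$. If $\mathcal N(N)''=N$, then $R$ is the equality relation on a conull set.*

*Proof.* An element of $\mathcal E(G_0)$ commutes with every $v_B$, because $G_0$ contains almost all of $B$. Hence it lies in $P'$.

Conversely, let $b\in P'$. It commutes with $Z(N)$, so it is decomposable. It commutes with every $v_B$, so $G_b$ contains almost all of every bisection. Theorem 4 gives $b\in\mathcal E(G_0)$.

If $P=N$, then every $v_B$ commutes with $Z(N)$, so every $\varphi_B$ is the identity almost everywhere. Apply Theorem 4 to $G'=\{r=s\}$. It shows that $R|X_d$ and $R|X_c$ are equality relations on a conull set. Maximality of $X_d$ then forces $\mu(X_c)=0$. ∎

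**Proof of Theorem A.** Theorem 4 gives $X_d$ and the first assertion of (b). Theorem 5 gives (a).

Let $S$ be a Borel equivalence relation as in (b). By (3), the subgroupoid $(r,s)^{-1}(S)$ contains almost all of every bisection. Theorem 4 gives the second assertion of (b).

Statement (i) follows from (a) by taking commutants. For (ii), singular implies simple by Theorem 5. If $A$ is simple, then every normalizer acts trivially on $A$, and so lies in $A$.

Finally, since $A\subset P$ is a masa, $Z(P)=A\cap P'$. By (a), this is the algebra of functions that are $R_0$-invariant on a conull set. This proves (iii). ∎

## 5. Tensor products

Keep the setting of §4, and put $Q=\mathcal E(G)'$ and $z=1_{X_d}$. For a plan $\sigma$ on $G$, define $T_\sigma$ by
$$\langle T_\sigma\xi,\eta\rangle=\int\langle g\xi(y),\eta(x)\rangle\,d\sigma(x,g,y).$$
By Cauchy–Schwarz, $T_\sigma$ is bounded. It commutes with $C$, so it lies in $M$. These operators are versions of Arveson's pseudo-integral operators [2].

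**Lemma 6.** *The span of the $T_\sigma$ is a weakly dense $*$-subalgebra of $Q$. Moreover $Q'=\mathcal E(G)$ and $\mathcal N(N)''=Q\cap\{z\}'$.*

*Proof.* Disintegration gives $T_\sigma T_\tau=T_{\sigma*\tau}$ and $T_\sigma^*=T_{\sigma^{-1}}$. Plans on the unit space give all positive elements of $Z(N)$. Thus the span is a unital $*$-algebra, and its commutant consists of decomposable operators.

For decomposable $b$ we have
$$\langle[b,T_\sigma]\xi,\eta\rangle=\int\langle(b_xg-gb_y)\xi(y),\eta(x)\rangle\,d\sigma.$$
Restrictions of plans to Borel sets are plans. Letting $\xi,\eta$ run through a countable fibrewise total family, we see that $b$ commutes with all $T_\sigma$ if and only if $G\setminus G_b$ carries no nonzero plan. By (S1), this is equivalent to $b\in\mathcal E(G)$. This proves the first two assertions.

The same argument applies to $G_0$. By Theorem 5, $\mathcal N(N)''$ is therefore the weakly closed span of the operators
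$$T_{\sigma|G_0}=zT_\sigma z+z^\perp T_\sigma z^\perp.$$
This span is $Q\cap\{z\}'$. ∎

**Theorem 7.** *For $i=1,2$, let $N_i\subset M_i$ satisfy $N_i'\cap M_i\subset N_i$. Suppose that each $N_i$ is abelian or properly infinite. Then*
$$\mathcal N(N_1\bar\otimes N_2)''=(Q_1\bar\otimes Q_2)\cap\{z_1\otimes z_2\}'.$$

*Proof.* Decompose the identity $M_i\cap N_i'=Z(N_i)$. After deleting null sets, we have for every $x_i\in X_i$
$$\pi_{x_i}(C_i)'\cap N_{x_i}'=\mathbb C.\tag{4}$$
We may also assume that the $N_{x_i}$ are all scalars or all infinite factors.

For the tensor product, use $C=C_1\otimes_{\min}C_2$ and the product decomposition over $X_1\times X_2$. Let $G,R,Q,z$ be the resulting objects.

We first show that every arrow $(x,g,y)\in G$ has the form
$$g=n(g_1\otimes g_2),\qquad(x_i,g_i,y_i)\in G_i,\quad n\in N_{x_1}\bar\otimes N_{x_2}.\tag{5}$$
We use the relative commutant argument of [6, Theorem 4.4] fibrewise.

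The map $\operatorname{Ad}g$ sends $N_{y_1}'\bar\otimes N_{y_2}'$ onto $N_{x_1}'\bar\otimes N_{x_2}'$. By (4), the relative commutant of $\pi_{y_1}(C_1)\otimes1$ in the first algebra is $1\otimes N_{y_2}'$. The same holds at $x$, and with the indices exchanged. So $\operatorname{Ad}g$ restricts to $\theta_1\otimes\theta_2$, where $\theta_i:N_{y_i}'\to N_{x_i}'$ is an isomorphism with $\theta_i\circ\pi_{y_i}=\pi_{x_i}$.

Each $\theta_i$ is implemented by a unitary $g_i$. This is because the two algebras are either both full operator algebras, or both act on separable spaces with properly infinite commutants. Then $(x_i,g_i,y_i)\in G_i$, and $g(g_1\otimes g_2)^*$ commutes with $N_{x_1}'\bar\otimes N_{x_2}'$. This proves (5).

It follows that $R=R_1\times R_2$. This relation has countable classes on $X_{1,d}\times X_{2,d}$. If it has countable classes on a Borel set $E$, then every section of $E$ lies in the corresponding $X_{i,d}$ modulo null sets. By Fubini, $z=z_1\otimes z_2$.

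Let $b\in Q_1'=\mathcal E(G_1)$. The groupoid $G_1$ contains $(x_1,u,x_1)$ for every unitary $u\in N_{x_1}$, so $b_{x_1}\in N_{x_1}'$ on a conull set. By (5), $b\otimes1\in\mathcal E(G)$. Likewise $1\otimes Q_2'\subset\mathcal E(G)$. The commutation theorem gives $Q\subset Q_1\bar\otimes Q_2$.

The reverse inclusion follows from $T_{\sigma_1}\otimes T_{\sigma_2}=T_\sigma$, where $\sigma$ is the image of $\sigma_1\times\sigma_2$ in $G$. Now apply Lemma 6. ∎

**Proof of Theorem B.** The two formulas are Lemma 6 and Theorem 7. They also give
$$\mathcal N(A_1)''\bar\otimes\mathcal N(A_2)''=(Q_1\bar\otimes Q_2)\cap\{z_1\otimes1,\,1\otimes z_2\}'.$$
So Chifan's formula holds if and only if the three corners
$$z_1Q_1z_1^\perp\bar\otimes z_2^\perp Q_2z_2^\perp,\qquad z_1^\perp Q_1z_1^\perp\bar\otimes z_2Q_2z_2^\perp,\qquad z_1Q_1z_1^\perp\bar\otimes z_2^\perp Q_2z_2$$
all vanish. This is the stated criterion.

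The formula fails when $A_1$ is the example following Theorem A and $A_2=L^\infty[0,1]\subset B(L^2[0,1])$. It holds whenever some $z_i=1$. That is the case for singular masas by Theorem A(ii), and for masas with expectation by §6.

Finally, let $N_i\subset M_i$ be completely singular. Then $\tilde N_i=N_i\bar\otimes B(\ell^2)$ is properly infinite and singular in $M_i\bar\otimes B(\ell^2)$. In particular it contains its relative commutant. Theorem 5 gives $z_i=1$ for this inclusion, and then Lemma 6 gives $Q_i=\tilde N_i$.

By Theorem 7, $\tilde N_1\bar\otimes\tilde N_2=(N_1\bar\otimes N_2)\bar\otimes B(\ell^2\otimes\ell^2)$ is singular. For separable preduals, singularity after tensoring with $B(\ell^2)$ is equivalent to complete singularity [6, Theorem 3.1]. ∎

## 6. Recovering Mukherjee's theorem

This section shows that Theorem A contains the earlier classification. For finite $M$, the identification of $R$ below is Brothier's [4].

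Let $E:M\to A$ be a faithful normal conditional expectation. Choose a separable, unital, weakly dense C\*-algebra $C_0\subset M$ with $E(C_0)\subset C_0$, and write $C_0\cap A=C(X)$. Let $\mu$ be a faithful normal state on $A$.

Take $H=L^2(M,\mu\circ E)$, with cyclic vector $\Omega$, and $C=JC_0J$. Put $\rho(f)=J\bar fJ$. For $c\in C$, define $\hat c\in C(X)$ by $\rho(\hat c)=JE(JcJ)J$.

The conditional measure at $x$ of the left-right measure is a scalar spectral measure for $\pi_x\circ\rho$. It has an atom at $y$ exactly when the eigenspace
$$H_x^y=\{\xi\in H_x:\pi_x(\rho(f))\xi=f(y)\xi\text{ for all }f\in C(X)\}$$
is nonzero. For almost every $x$, the vector $\Omega_x$ is a unit vector in $H_x^x$.

By Markov–Kakutani, the weakly closed convex hull of $\{\rho(u)c\rho(u)^*:u\in\mathcal U(C(X))\}$ meets $\rho(A)'\cap M'=\rho(A)$. Applying the expectation shows that it contains $\rho(\hat c)$. So a sequence of convex combinations converges strongly to $\rho(\hat c)$, and a subsequence does so in almost every fibre.

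Use this for a countable dense set of elements $c$. We obtain a conull $X_0$ such that
$$\langle\pi_x(c)\xi,\xi\rangle=\hat c(y)\qquad(c\in C,\ x\in X_0,\ y\in X,\ \xi\in H_x^y,\ \|\xi\|=1).$$
Shrink $X_0$ so that $\pi_x$ is irreducible and $\Omega_x$ is a unit vector of $H_x^x$ for all $x\in X_0$.

Let $x,y\in X_0$. Every unit vector of $H_x^y$ gives the same state as $\Omega_y$. Hence $H_x^y\ne0$ implies that $(x,y)\in R$ and $\dim H_x^y=1$. Conversely, an intertwiner sends $\Omega_y$ into $H_x^y$. So **on $X_0$, the relation $R$ is the set of atoms of the left-right measure.** In particular $z=1$.

Let $H_{\rm at}$ be the spectral subspace of the set of atoms, and let $P=\mathcal N(A)''$. For almost every $x\in r(B)$, the vector $(v_B\Omega)(x)$ spans $H_x^{\varphi_B^{-1}(x)}$. Thus $\overline{Av_B\Omega}$ is the spectral subspace of the graph of $\varphi_B$. By Lemma 2, no nonzero vector of $H_{\rm at}$ is orthogonal to all these subspaces. Therefore
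$$\overline{P\Omega}=H_{\rm at}.$$

The modular group fixes $A$ pointwise, so it preserves $P$. By Takesaki's theorem [18, IX.4], there is a state-preserving expectation onto $P$. Hence $P=M$ if and only if $H_{\rm at}=H$, and $P=A$ if and only if $H_{\rm at}=L^2(A)$. This gives parts (i)–(iii) of Mukherjee's classification.

Part (iv), as stated in the 2008 version of [12], says that $A=L^\infty[0,1]$ is semiregular exactly when the atomic part has full closed support. This condition is not sufficient, and must be replaced by ergodicity as in Theorem A(iii).

To see this, let $D$ be a Cartan masa in the hyperfinite II₁ factor $F$, and take $A=D\oplus D\subset(F\oplus F)*F$. In a tracial free product, the normalizer of a diffuse subalgebra of one free factor lies in that free factor [9, Theorem 1.1]. So $A$ is a masa with $\mathcal N(A)''=F\oplus F$, which is not a factor.

Now identify $A$ with $L^\infty[0,1]$ so that $1\oplus0$ corresponds to a set meeting every interval in positive measure. The relation is ergodic on that set. Hence the atomic part gives positive measure to every open rectangle.

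## 7. Proof of Theorem C

The construction is a non-tracial variant of the Tauer masas with Lebesgue left-right measure in [13]. It uses the usual quadratic mutually unbiased bases. For infinite tensor products see [1] and [18, XIV.1].

**The factor.** Put $m_k=4^k$. Choose odd primes $p_k\ge m_kn_1\cdots n_{k-1}$ inductively, where $n_k=m_kp_k$. For $S\subset\mathbb F_{p_k}$ with $|S|=m_k$, let $V_S$ be the $n_k\times p_k$ matrix with rows
$$n_k^{-1/2}\big(e^{2\pi i(at^2+bt)/p_k}\big)_{t\in\mathbb F_{p_k}},\qquad(a,b)\in S\times\mathbb F_{p_k}.$$
Then $V_S^*V_S=1$. By the Gauss sum formula, two rows with different values of $a$ have inner product of modulus $p_k^{1/2}/n_k$.

Fix one such set $S_k$ for each $k$, and write $V_k=V_{S_k}$. Let $K$ be the infinite tensor product of the Hilbert–Schmidt spaces $M_{n_k\times p_k}(\mathbb C)$ along the unit vectors $p_k^{-1/2}V_k$. Call the product vector $\Omega$. Left multiplications generate a hyperfinite factor $M$. Right multiplications generate a UHF algebra $C$ that is weakly dense in $M'$.

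The projection $e=\bigotimes_kV_kV_k^*\in M$ is nonzero, and $eMe=\bigotimes_k(M_{p_k},\mathrm{tr})$ is of type II₁. A tracial state on $M$ would give $e$ trace at most $\prod_{j\le k}m_j^{-1}$ for every $k$. So $M$ is of type II$_\infty$.

**The masas.** Let $W_k=\prod_{j\le k}\{1,\dots,n_j\}$, and let $X$ be the infinite product with its uniform measure $\mu$. For $w\in W_{k-1}$, choose $S_w\subset\mathbb F_{p_k}$ of size $m_k$ and a unitary $u_w\in M_{n_k}$ with $u_w^*V_k=V_{S_w}$.

Define orthonormal bases of $\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_k}$ inductively by $f_{wi}=f_w\otimes u_we_i$. Let $q_w\in M$ be the projection corresponding to $f_w$. The $q_w$ generate an abelian algebra $A$.

For $x\in X$, let $\omega_x$ be the pure product state on $C$ whose $k$th vector is row $x_k$ of $V_{S_{x_1\dots x_{k-1}}}$, normalized. Writing $\Omega$ in the bases $f_w$ gives
$$\langle q_wc\,\Omega,\Omega\rangle=\int_{[w]}\omega_x(c)\,d\mu(x),$$
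where $[w]$ is the cylinder of $w$. All rows are nonzero, so the vectors $q_wc\,\Omega$ are total in $K$. Thus $K$ is the direct integral of the GNS spaces of the $\omega_x$, with diagonal algebra $A$. These representations are irreducible, so $A$ is a masa in $M$.

We make two choices.

1. Take $S_w=S_k$ and $u_w=1$. Then $A$ is the tensor product of the diagonal algebras. Permutation matrices normalize it, so it is regular.

2. Take the sets $S_w$, $w\in W_{k-1}$, pairwise disjoint. The choice of $p_k$ allows this. If $x\neq y$, then the $k$th vectors of $\omega_x$ and $\omega_y$ have inner product of modulus $p_k^{-1/2}$ for all large $k$. For equivalent pure product states these moduli must tend to $1$. So $R$ is the equality relation, and $A$ is singular.

**The bimodule.** The following applies to both choices. The standard space $L^2(M)$ is the tensor product of the spaces $L^2(M_{n_k},\mathrm{Tr})$ along the positive unit vectors $p_k^{-1/2}V_kV_k^*$. Indeed, a summable perturbation makes these vectors positive and invertible without changing the product space.

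In the bases $f_w$, this space is the inductive limit of the spaces $\ell^2(W_k\times W_k)$ under the isometries
$$j_k:\delta_{w,w'}\mapsto\delta_{w,w'}\otimes\zeta_{w,w'},\qquad\zeta_{w,w'}=p_k^{-1/2}V_{S_w}V_{S_{w'}}^*.$$
The left and right actions of the $q_w$ are multiplications by cylinder functions of the first and second variables. Multiplying the basis vectors by phases, inductively in $k$, we may replace every entry of $\zeta_{w,w'}$ by its modulus.

Now $\zeta_{w,w'}$ is a nonnegative unit vector, and at least a fraction $1-1/m_k$ of its entries equal $1/n_k$. Its distance from the constant unit vector is therefore at most $(2/m_k)^{1/2}$.

Let $j_k'$ be the isometry defined with the constant unit vector in place of $\zeta_{w,w'}$. The inductive limit of the $j'_k$ is $L^2(X\times X,\mu\times\mu)$, and $\sum_k\|j_k-j_k'\|<\infty$. Let $\iota_k$ and $\iota_k'$ be the maps into the two limits. The formula
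$$U\iota_l\xi=\lim_k\iota_k'j_k\cdots j_{l+1}\xi$$
defines an isometry $U$. It is onto, because $\|U\iota_l-\iota_l'\|\to0$. It intertwines multiplication by cylinder functions of either variable.

Hence $L^2(M)\cong L^2(A)\otimes L^2(A)$ as $A$-bimodules, for both the regular and the singular masa. ∎
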